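# Rate, Loss and Memory Limits for Space Quantum Communications

Claude

*Autonomous unpublished manuscript*

**Abstract.** An untrusted satellite can connect two ground stations by sending light to both. The best general limit on this double downlink is the single-repeater bound, which involves only the weaker arm. It takes no account of the second arm, the size of the on-board memory, or the round-trip time. We derive limits that include all three and hold for every adaptive protocol. Let the transmissivities be $\eta_A\le\eta_B$ with $\eta_A\le 1/2$. Let the satellite store $Q\neq1$ qubits and emit $L$ modes per arm in one round trip. We show that the secret-key and entanglement capacities per mode equal $\eta_A\min\{1,\eta_B+Q/L\}$ up to universal constant factors. Without memory, the high-loss capacity is at most about $2.89\,\eta_A\eta_B$ bits, which lowers the previous limit by a factor of 500 at 30 dB per arm. For a large memory with $\eta_B\ll Q/L\le1/2$, we determine the capacity to leading order: it is $(Q/L)\,\eta_A\eta_B/(\eta_A+\eta_B)$. Heralded entanglement swapping is therefore asymptotically optimal in this regime.

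## 1 Introduction

A global quantum network must deliver entanglement over distances that optical fibre cannot span directly. Satellites offer a practical route, and the Micius mission has distributed both entanglement and entanglement-based keys to stations more than 1000 km apart [1]. It used a double downlink, in which the satellite transmits to two stations at once. This configuration needs no trust in the satellite and avoids the stronger turbulence effects of an uplink.

The review of Sidhu *et al.* [2] assesses long-distance links against the repeaterless bound [3] and its extension to repeater chains [4]. For a double downlink with transmissivities $\eta_A\le\eta_B$, the latter limits the key rate to

$$-\log_2(1-\eta_A)\simeq1.44\,\eta_A \tag{1}$$

bits per mode. The review also notes that photon-pair sources suffer the loss of both paths, and that memory-assisted downlinks need extensive multiplexing. These observations concern particular protocols. Equation (1) leaves room for a better source, a loss-tolerant code, or a more economical use of memory to gain several orders of magnitude.

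In this paper, we prove that no such gain is possible. First, every memoryless satellite is limited to a rate of order $\eta_A\eta_B$. Second, each stored qubit adds at most of order $\eta_A$ bits per round trip, and we find the exact coefficient when memory is the bottleneck. Finally, simple protocols attain these limits to within a constant factor.

We define the problem in section 2 and discuss earlier work in section 3. Section 4 states the new limits and the protocols that approach them, and section 5 gives the remaining proofs. In section 6, we draw consequences for mission design.

## 2 The double downlink

Logarithms are to base two, and $g(x)=(x+1)\log(x+1)-x\log x$ is the entropy of a thermal mode with mean photon number $x$.

### 2.1 Link model

Alice and Bob operate the ground stations. Their quantum systems $A$ and $B$ are unrestricted. The satellite has a noiseless memory $S$ of dimension at most $2^Q$. The three parties start unentangled and run $n$ rounds, each with three stages.

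1. **Emission.** The satellite applies an arbitrary instrument $S\to SXY$, where $X$ and $Y$ are beams of $L$ bosonic modes each.
2. **Transmission.** Each mode of $X$ reaches Alice through a pure-loss channel of transmissivity $\eta_A$. Each mode of $Y$ reaches Bob with transmissivity $\eta_B$, where $0<\eta_A\le\eta_B<1$.
3. **Discussion.** The three parties perform any finite sequence of local instruments with publicly announced outcomes.

Every operation may depend on all earlier announcements, which take values in countable sets. The emitted light has finite mean energy. We write $N$ for the allowed photon number per mode of $X$, averaged over modes, rounds and outcomes. The unconstrained case is $N=\infty$.

### 2.2 Key and entanglement distribution

The eavesdropper, Eve, holds the lost light and the public transcript. Because the satellite is untrusted, she also obtains its classical data and anything it discards. Forcing her to measure the discarded systems and announce the results can only help Alice and Bob. We may therefore take each public outcome of the satellite to have a single Kraus operator. The same holds for Alice and Bob, who can retain all their ancillas. **Given the transcript, the global state is then pure.**

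At the end, Alice and Bob measure their systems to obtain $\kappa$-bit strings $K$ and $K'$. The error is at most $\varepsilon$ if the resulting state is within trace distance $\varepsilon$ of a shared uniform key that is independent of Eve. The secret-key capacity $C_K$ is the supremum of rates $\kappa/(nL)$ attainable with $n\to\infty$ and $\varepsilon\to0$. The entanglement capacity $C_E$ is defined likewise for Bell pairs, so $C_E\le C_K$.

We use the abbreviations

$$m=\frac QL,\qquad h=\frac{\eta_A\eta_B}{\eta_A+\eta_B},\qquad k=\left\lfloor\frac1{\eta_B}\right\rfloor,$$

$$\tau(x,N)=g\!\left(\tfrac{1+x}2N\right)-g\!\left(\tfrac{1-x}2N\right),\qquad \tau(x)=\tau(x,\infty)=\log\frac{1+x}{1-x}.$$

### 2.3 Timing

Rounds represent the finite speed of light. Suppose that no response to any signal from the satellite can return in less than a time $T$. Divide the satellite's operation into windows of length $T$, each containing $L$ modes per arm.

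Messages that arrive during a window cannot depend on anything sent in that window. They can therefore be generated and delivered in the preceding discussion stage. Hence a continuously running protocol fits our model if the satellite holds at most $Q$ qubits at the window boundaries. Light held in a delay line counts as memory.

## 3 Earlier developments

### 3.1 General rate-loss bounds

Takeoka, Guha and Wilde bounded the key capacity of a single lossy link by $\tau(\eta,N)$ [5]. Pirandola *et al.* found its unconstrained value $-\log(1-\eta)$ [3]. These results were extended to networks [4,6] and to satellite channels [7]. Recently, the finite-energy capacity was shown to be $g(N)-g((1-\eta)N)$ [8,9], with extensions to multimode loss and fading [10].

Applied to a double downlink, each of these results merges the satellite with one of the stations. The resulting bound is of first order in $\eta_A$ and independent of $Q$.

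### 3.2 Central sources

Zaunders and Ralph compare specific discrete- and continuous-variable satellite protocols and discuss the $\eta_A\eta_B$ scaling of those with a central source [11]. Chen *et al.* define the entanglement capacity of a central source and analyse multi-rail encodings, which we use below [12].

The arXiv version of Ref. [12] also states that, for two qudit erasure channels, the capacity is $\log d$ times the product of the transmission probabilities. We do not rely on this formula, which cannot hold for all parameters. At transmissions $3/4$ and $1/2$, the coding bound in the same preprint gives $\frac12\log d>\frac38\log d$. Error correction can thus hide the loss of one arm, and a general converse must allow for it.

### 3.3 Quantum memories

Memory-assisted satellite links are analysed in Refs. [13,14]. Rates limited by the number of memories and the round-trip time have been calculated for heralded swapping, including the coefficient $h$ for asymmetric links [14,15]. Hilaire, Barnes and Economou bound the rate per matter qubit for repeaters based on heralded entanglement generation [16].

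These results assume a form for the protocol. To our knowledge, no earlier converse for arbitrary bosonic protocols gives either the product scaling or the dependence on $Q/L$.

### 3.4 Ideas used here

Our proof builds on squashed entanglement [17], its role as a bound on secret key [18], and its monogamy [19]. Dividing Eve's light with a beam splitter is the idea of Ref. [5]. The new steps are to choose the division jointly on the two arms, and to follow two cuts at once with a common division. The second step accounts for entanglement carried between rounds in the memory.

## 4 Improving the limits

### 4.1 The rate-loss-memory law

**Theorem 1.**

(a) Let $\eta_A\le1/2$, $N\ge1/2$, $Q\ne1$ and $L$ be even. With $\Lambda=\eta_A\min\{1,\eta_B+m\}$,

$$\tfrac18\Lambda\le C_E\le C_K\le7\Lambda. \tag{2}$$

(b) Let $N\ge1/2$ and $m\le1/2$. As $Q\to\infty$ and $\eta_B/m\to0$, both capacities equal

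$$(1+o(1))\,\frac{\eta_A\eta_B}{\eta_A+\eta_B}\,\frac QL. \tag{3}$$

(c) Let $Q=0$ and $N=1/d$, where $d$ divides $L$. As $\eta_B\to0$ and $d\to\infty$, both capacities equal

$$(1+o(1))\,\eta_A\eta_B\,N\log(1/N). \tag{4}$$

### 4.2 Explicit upper bounds

Theorem 1 rests on two non-asymptotic bounds.

**Theorem 2.** For every integer $j$ with $1\le j<1/\eta_A$,

$$C_K\le\frac1j\left[2m+\frac{\tau(j\eta_A,N)}k\right]. \tag{5}$$

For every $\delta>0$ with $2\delta+5\sqrt{\eta_B}\le1$,

$$C_K\le\frac{(1+2\sqrt{\eta_B})\,hm+\eta_A\eta_B\,\delta^{-1}\log(1/\delta)}{1-2\delta-3\sqrt{\eta_B}}. \tag{6}$$

Moreover, if $\mathcal B$ denotes either right-hand side, every $n$-round protocol obeys $(1-3\varepsilon)\kappa\le nL\mathcal B+3$.

For a memoryless satellite, taking $j=1$ gives

$$C_K\le\frac1{\lfloor1/\eta_B\rfloor}\log\frac{1+\eta_A}{1-\eta_A}\simeq2.89\,\eta_A\eta_B, \tag{7}$$

where the approximation applies at high loss. This bound covers non-Gaussian sources of any brightness, entangled over any number of modes.

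### 4.3 Achievable rates

The matching protocols are standard in form [12,14,15]. We derive their rates in our model.

**Proposition 3.** For integers $d\ge2$ and $N\ge1/d$,

$$C_E\ge\frac{\lfloor L/d\rfloor}L\,\eta_A\eta_B\log d. \tag{8}$$

For integers $1\le\beta<Q$ and $N\ge1/2$,

$$C_E\ge h\,\frac{2\beta}{2\beta+1}\,\frac{\min\{Q-\beta,\lfloor L/2\rfloor\}}L. \tag{9}$$

*Proof.* For (8), the satellite emits pairs of photons that are maximally entangled over $d$ modes per arm. Each station measures the total photon number in each group of $d$ modes without resolving the mode. Both photons arrive with probability $\eta_A\eta_B$, leaving $\log d$ ebits.

For (9), the satellite reserves $\beta$ qubits as a buffer and makes $\min\{Q-\beta,\lfloor L/2\rfloor\}$ attempts per round. In each attempt it entangles a memory qubit with a dual-rail photon. It sends the photon to Alice with probability $\eta_B/(\eta_A+\eta_B)$ and otherwise to Bob. An attempt therefore heralds a Bell pair with Alice with probability $h$, and with Bob with probability $h$.

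The satellite processes the heralded pairs in order. If the buffer contains a pair with the opposite station, it performs an entanglement swap. Otherwise it stores the new pair, or discards it if the buffer is full.

The signed buffer content is an irreducible Markov chain on $\{-\beta,\dots,\beta\}$ with a symmetric transition matrix, so its stationary distribution is uniform. From every non-zero state, an attempt causes a swap with probability $h$. By the ergodic theorem, the number of Bell pairs per attempt converges to $2\beta h/(2\beta+1)$. ∎

## 5 Proof of the fundamental limits

### 5.1 Conventions

Every entropy $H$ and conditional mutual information $I$ is evaluated on the pure state given the transcript so far, and then averaged over the transcript. We use the chain rule, strong subadditivity, and concavity of conditional entropy. We also use the duality relations

$$H(1|2)=-H(1|3),\qquad I(1:2|3)=I(1:2|4)=H(1|3)+H(1|4),$$

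which hold for pure states of three and four systems, respectively.

All entropies below are finite. This holds for $S$, and for finitely many optical modes of finite mean energy. By purity and concavity, local instruments do not increase $H(A)$ or $H(B)$. A transmission increases them by at most the entropy of the received light. Subadditivity then covers all joint systems.

### 5.2 Two bounds on the key

We will divide Eve's light into two parts $F$ and $G$ by an isometry. This division is a tool of the analysis and has no effect on the protocol. Define

$$J_A=H(A|F)+H(A|G)=I(A:BS|F),$$

$$J_B=H(B|F)+H(B|G)=I(B:AS|F).$$

Between emission and transmission, $XY$ is counted with $S$ in these two mutual informations.

**Lemma 4.** Both quantities vanish initially, and neither increases during emission or discussion. At the end of the protocol,

$$J_A,\;J_B\ge2\left[(1-3\varepsilon)\kappa-3\right]. \tag{10}$$

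*Proof.* The initial state is a pure product state given the transcript. An instrument of Bob or the satellite leaves the average state of $AFG$ unchanged, so $J_A$ cannot increase, by concavity. For an instrument of Alice, apply the same argument to $J_A=H(BS|F)+H(BS|G)$.

Write Alice's final measurement as an isometry $A\to K\tilde K\tilde A$, where $\tilde K$ is a copy of $K$. The chain rule and duality give

$$\begin{aligned}J_A&=I(K:BS|F)+I(\tilde K\tilde A:BS|G)\\&\ge I(K:BS|F)+I(K:BS|G)\\&\ge2\left[H(K|FG)-H(K|K')\right].\end{aligned}$$

Fano's inequality gives $H(K|K')\le\varepsilon\kappa+1$. The conditional entropy of a $\kappa$-qubit system differs by at most $2\varepsilon\kappa+2$ between states at trace distance $\varepsilon$ [20]. Hence $H(K|FG)\ge(1-2\varepsilon)\kappa-2$, which proves (10) for $J_A$. The argument for $J_B$ is the same. ∎

It remains to choose $F$ and $G$ so that each transmission raises these quantities only slightly.

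### 5.3 A single transmission

Consider the state just after an emission. For a partition of $[0,1]$ into intervals, pass each mode of $X$ through a multiport beam splitter with vacuum in the other inputs. Let $X_{[p,q]}$ be the output that carries the power fraction $q-p$. Subdividing an interval acts as an isometry on that output, so entropies are consistent between partitions. Define $Y_{[p,q]}$ in the same way.

For $0\le s\le1-\eta_A$ and $0\le t\le1-\eta_B$, put

$$a=X_{[s,s+\eta_A]},\qquad b=Y_{[t,t+\eta_B]},$$

$$U=X_{[0,s]}Y_{[0,t]},\qquad V=X_{[s+\eta_A,1]}Y_{[t+\eta_B,1]}.$$

Giving $a$ to Alice, $b$ to Bob and $UV$ to Eve realises the same pair of loss channels for every $(s,t)$. We append $U$ to $F$ and $V$ to $G$. We choose $(s,t)$ for each round in turn, with the earlier choices fixed and without reference to the realised transcript.

The transmission changes $J_A$ by

$$\Delta_A=H(a|AFU)+H(a|AGV)-I(A:U|F)-I(A:V|G). \tag{11}$$

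Now $H(a|AGV)\le H(a|GV)=-H(a|ABSbFU)$. Applying the same reasoning to the change $\Delta_B$ of $J_B$, we obtain

$$\begin{aligned}\Delta_A&\le I(a:BSb|AFU)-I(A:U|F),\\ \Delta_B&\le I(b:ASa|BFU)-I(B:V|G).\end{aligned} \tag{12}$$

The next lemma limits the two sources of correlation in (12), namely the memory and the other beam.

**Lemma 5.** The following hold just after an emission.

(i) For disjoint groups $O,O'$ of the systems $A,B,F,G$,

$$I(XY:O|O')\le2Q,\qquad I(XY:S|O')\le2Q.$$

(ii) Let $\nu$ be the mean photon number per mode of $X$ in this round. Let $0<x<1$, $p=(1-x)/2$ and $q=(1+x)/2$. For any group $O$ of the systems $A,B,S,F,G$,

$$I(X_{[p,q]}:Y|OX_{[0,p]})\le H(X_{[p,q]}|X_{[0,p]})+H(X_{[p,q]}|X_{[q,1]})\le2L\,\tau(x,\nu).$$

The function $\tau(x,\nu)$ is increasing and concave in $\nu$, with limit $\tau(x)$.

*Proof.* (i) The second inequality follows from $\dim S\le2^Q$. For the first, let $O''$ be the rest of $ABFG$. Before emission,

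$$H(O|O')+H(O|O'')=I(S:O|O')\le2Q.$$

By concavity, emission does not increase the left side. After emission, that side equals $I(SXY:O|O')$, which is at least $I(XY:O|O')$.

(ii) The first inequality is duality followed by strong subadditivity. The two conditional entropies are equal by symmetry, and the bound on them is that of Ref. [5], which we rederive. By concavity it suffices to treat the state of $X$ averaged over the transcript.

The relative entropy between $X_{[0,q]}$ and $L$ thermal modes of mean photon number $q\nu$ is $Lg(q\nu)-H(X_{[0,q]})$. Attenuation by $p/q$ cannot increase it. Therefore

$$H(X_{[p,q]}|X_{[0,p]})=H(X_{[0,q]})-H(X_{[0,p]})\le L\left[g(q\nu)-g(p\nu)\right].$$

Finally, $\partial_\nu g(y\nu)=y\log(1+1/(y\nu))$ increases with $y$, while $\partial_\nu^2g(y\nu)=-y\log e/[\nu(1+y\nu)]$ decreases with $y$. This gives monotonicity and concavity. The limit follows from $g(z)-\log(ez)\to0$ as $z\to\infty$. ∎

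### 5.4 Loss on both arms: proof of (5)

Write $\mu(s,t)=I(a:b|ABSFU)$. Equation (12) gives

$$\Delta_A\le I(a:BS|AFU)+\mu(s,t). \tag{13}$$

Take $x=j\eta_A$ in Lemma 5(ii), and consider the $jk$ points

$$s=p+i\eta_A\quad(0\le i<j),\qquad t=l\eta_B\quad(0\le l<k).$$

For each $l$, the first term of (13) telescopes over $i$. By Lemma 5(i),

$$\sum_iI(a:BS|AFU)\le I(XY:BS|AF)=I(XY:B|AF)+I(XY:S|ABF)\le4Q.$$

The second term telescopes over both indices. By Lemma 5(ii),

$$\sum_{i,l}\mu=I\big(X_{[p,q]}:Y_{[0,k\eta_B]}\,\big|\,ABSFX_{[0,p]}\big)\le2L\,\tau(j\eta_A,\nu).$$

At least one of the $jk$ points therefore satisfies

$$\Delta_A\le\frac{4Q}j+\frac{2L\,\tau(j\eta_A,\nu)}{jk}. \tag{14}$$

Choose such a point in each round and sum over rounds. Since $\tau$ is increasing and concave in $\nu$, the final $J_A$ is at most $2nL$ times the right side of (5). Lemma 4 gives the finite-size statement, and hence (5). ∎

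### 5.5 The value of a stored qubit: proof of (6)

The estimate above counts the memory twice, once before emission and once after. It also lets both arms use the whole memory. We remove both overcounts by bounding

$$W=\frac{\Delta_A}{\eta_A}+\frac{\Delta_B}{\eta_B}$$

and keeping the negative terms in (12).

**Step 1: decomposition.** On $[0,1]^2$, define

$$\begin{aligned}\Psi(s,t)&=I(X_{[0,s]}Y_{[0,t]}:ABS|F),& P(s,t)&=I(X_{[0,s]}Y_{[0,t]}:A|F),\\ M(s,t)&=I(X_{[0,s]}Y_{[0,t]}:S|AF),& R(s,t)&=I(X_{[s,1]}Y_{[t,1]}:B|G).\end{aligned}$$

The first three are non-decreasing in each variable, and $R$ is non-increasing. By Lemma 5(i), $P$, $M$ and $R$ take values in $[0,2Q]$. Duality gives

$$I(X_{[0,s]}Y_{[0,t]}:B|ASF)=I(X_{[0,s]}Y_{[0,t]}:B|GX_{[s,1]}Y_{[t,1]})=R(0,0)-R(s,t).$$

By the chain rule,

$$\Psi=P+M-R+R(0,0). \tag{15}$$

**Step 2: a pointwise bound.** A tilde denotes the average of a function over the rectangle $[s,s+\eta_A]\times[t,t+\eta_B]$. Put $\mu'(s,t)=I(a:b|FU)$. The functions $\mu$ and $\mu'$ are measurable, being linear combinations of functions that are monotone in each variable.

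Split $b$ into $b_1=Y_{[t,t+y]}$ and the remainder $b_2$. Then

$$\begin{aligned}I(a:BSb|AFU)&\le I(a:ABSb|FU)\\&=I(a:b_1|FU)+I(a:ABS|FUb_1)+I(a:b_2|ABSFUb_1)\\&\le\mu'+\big[\Psi(s+\eta_A,t+y)-\Psi(s,t+y)\big]+\mu.\end{aligned}$$

The average of the bracket over $y\in[0,\eta_B]$ equals $\eta_A\,\partial_s\tilde\Psi$ almost everywhere. The same argument applies with the arms exchanged. Since $1/\eta_A+1/\eta_B=1/h$, equation (12) gives, almost everywhere,

$$W\le W_0+\frac{\mu+\mu'}h, \tag{16}$$

where

$$W_0=(\partial_s+\partial_t)\tilde\Psi-\frac{P(s,t)}{\eta_A}-\frac{R(s+\eta_A,t+\eta_B)}{\eta_B}.$$

**Step 3: integration along a diagonal.** Set $s_-=\delta$, $s_+=1-\delta-\eta_B$ and $\gamma=2\sqrt{\eta_B}$. The hypothesis on $\delta$ ensures that $s_+-s_-\ge2\gamma$. On $[s_-,s_+]$, use the weight

$$u(s)=\min\Big\{1,\frac{s-s_-}\gamma,\frac{s_+-s}\gamma\Big\},$$

for which

$$\int u\,ds=s_+-s_--\gamma\ge1-2\delta-3\sqrt{\eta_B}. \tag{17}$$

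Restrict to the line $t=s+c$ with $|c|\le\delta$, on which $0\le t\le1-\eta_B$. Write $\tilde P(s)$ for $\tilde P(s,s+c)$, and likewise for the other averages.

The function $\tilde\Psi$ is Lipschitz. For almost every $c$, its derivative along the line is therefore $(\partial_s+\partial_t)\tilde\Psi$ almost everywhere. Integration by parts and (15) give

$$\begin{aligned}\int u\,(\partial_s+\partial_t)\tilde\Psi\,ds&=\frac1\gamma\int_{s_+-\gamma}^{s_+}\tilde\Psi\,ds-\frac1\gamma\int_{s_-}^{s_-+\gamma}\tilde\Psi\,ds\\&\le2Q+\frac1\gamma\int_{s_+-\gamma}^{s_+}\tilde P\,ds+\frac1\gamma\int_{s_-}^{s_-+\gamma}\tilde R\,ds.\end{aligned} \tag{18}$$

The negative terms in $W_0$ cancel most of the last two integrals. On $[s_-+\eta_B,\,s_+-\eta_B]$ we have $u/\eta_A\ge u/\eta_B\ge1/\gamma$. On the same interval, monotonicity gives

$$P(s,t)\ge\tilde P(s-\eta_B),\qquad R(s+\eta_A,t+\eta_B)\ge\tilde R(s+\eta_B).$$

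Hence

$$\int u\left[\frac{P(s,t)}{\eta_A}+\frac{R(s+\eta_A,t+\eta_B)}{\eta_B}\right]ds\ge\frac1\gamma\int_{s_-}^{s_+-2\eta_B}\tilde P\,ds+\frac1\gamma\int_{s_-+2\eta_B}^{s_+}\tilde R\,ds.$$

Subtracting this from (18) leaves at most two intervals of length $2\eta_B$, on which the integrands are at most $2Q$. Thus

$$\int uW_0\,ds\le2Q\Big(1+\frac{4\eta_B}\gamma\Big)=2Q\,(1+2\sqrt{\eta_B}). \tag{19}$$

**Step 4: averaging over diagonals.** Any non-decreasing function $\phi$ satisfies

$$\int_p^{q-\eta}\big[\phi(z+\eta)-\phi(z)\big]dz\le\eta\,\big[\phi(q)-\phi(p)\big].$$

Let $O$ be $ABSF$ or $F$. Apply this inequality first to $t\mapsto I(a:Y_{[0,t]}|OX_{[0,s]})$ on $[0,1]$, and then to $s\mapsto I(X_{[0,s]}:Y|O)$ on $[\delta,1-\delta]$. With Lemma 5(ii), this gives

$$\int_{s_-}^{s_+}\!ds\int_0^{1-\eta_B}\!dt\;I(a:b|OU)\le\eta_A\eta_B\,I(X_{[\delta,1-\delta]}:Y|OX_{[0,\delta]})\le2L\,\eta_A\eta_B\log\frac1\delta.$$

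The two choices of $O$ give $\mu$ and $\mu'$. Since both are non-negative and $u\le1$,

$$\frac1{2\delta}\int_{-\delta}^{\delta}dc\int u\,(\mu+\mu')\,ds\le\frac{2L\,\eta_A\eta_B}\delta\log\frac1\delta. \tag{20}$$

Let $\mathcal B$ be the right side of (6). By (17), (19) and (20), the weighted average of the right side of (16) is at most $2L\mathcal B/h$. Some admissible $(s,t)$ therefore has $W\le2L\mathcal B/h$.

Choose such a point in every round. Lemma 4 then gives

$$\frac2h\left[(1-3\varepsilon)\kappa-3\right]\le\frac{J_A}{\eta_A}+\frac{J_B}{\eta_B}\le\frac{2nL\mathcal B}h.$$

This completes the proof of Theorem 2. ∎

### 5.6 Matching the bounds: proof of Theorem 1

(a) The ratio $\tau(x)/x$ is increasing, so $\tau(x)\le\frac32(\log5)\,x<3.5x$ for $x\le2/3$. Choose $j$ with $j\eta_A\in[1/3,2/3]$. Since $1/k\le2\eta_B$, equation (5) gives

$$C_K\le6\eta_Am+7\eta_A\eta_B.$$

Taking $s=(1-\eta_A)/2$ in (11) and using Lemma 5(ii) also recovers the single-link bound $C_K\le\tau(\eta_A)\le3.5\eta_A$. Together these give $C_K\le7\Lambda$.

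For the lower bound, (8) with $d=2$ gives $C_E\ge\eta_A\eta_B/2$. For $Q\ge2$, equation (9) with $\beta=1$ and $h\ge\eta_A/2$ gives $C_E\ge\eta_A\min\{m,1\}/6$. This also holds trivially for $Q=0$. Averaging the two bounds with weights $1/4$ and $3/4$ gives $C_E\ge\Lambda/8$.

(b) Equation (9) with $\beta=\lfloor\sqrt Q\rfloor$ gives $C_E\ge(1-2/\sqrt Q)\,hm$. In (6), take $\delta=\sqrt{\eta_B/m}$, so that $\sqrt{\eta_B}\le\delta$ and $\eta_A\eta_B\le2\delta^2hm$. For $\delta\le1/7$,

$$\frac{C_K}{hm}\le\frac{1+2\delta+2\delta\log(1/\delta)}{1-5\delta},$$

which tends to one as $\delta\to0$.

(c) Concavity of $g$ gives $\tau(\eta_A,N)\le\eta_AN\,g'((1-\eta_A)N/2)$. Equation (8), and equation (5) with $j=1$, then give

$$\frac{\eta_A\eta_B}d\log d\le C_E\le C_K\le\frac{\eta_A}{kd}\log\Big(1+\frac{2d}{1-\eta_A}\Big).$$

The ratio of the outer terms tends to one in the stated limit. ∎

## 6 Applications

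### 6.1 Benchmarks for low Earth orbit

Ref. [2] quotes typical space-to-ground losses of 30–40 dB. Table 1 evaluates the closed-form bounds for two equal arms with $L=10^4$.

**Table 1.** Rates in bits per mode, with no energy constraint. Rows with $Q=0$ use (7), and (8) with $d=3$. Rows with $Q=1000$ use (9) with $\beta=22$, and (6) with $\delta=1/8$ at 30 dB and $\delta=1/16$ at 40 dB.

| Loss per arm | $Q$ | Previous limit (1) | New limit | Achievable |
|---|---|---|---|---|
| 30 dB | 0 | $1.44\times10^{-3}$ | $2.9\times10^{-6}$ | $5.2\times10^{-7}$ |
| 30 dB | 1000 | $1.44\times10^{-3}$ | $1.2\times10^{-4}$ | $4.7\times10^{-5}$ |
| 40 dB | 0 | $1.44\times10^{-4}$ | $2.9\times10^{-8}$ | $5.2\times10^{-9}$ |
| 40 dB | 1000 | $1.44\times10^{-4}$ | $6.8\times10^{-6}$ | $4.7\times10^{-6}$ |

In the high-loss limit, no memoryless source can outperform ideal three-mode photon pairs by more than a factor $6/\ln3\simeq5.5$.

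### 6.2 Memory requirements

Equation (2) identifies two scales. First, memory improves the capacity by at most a constant factor until $Q$ exceeds $\eta_BL$. Second, attaining a fraction $\lambda$ of the single-repeater bound (1) requires $Q\ge(0.2\lambda-\eta_B)L$.

At 500 km altitude the round trip takes at least 3.3 ms, so a source emitting $10^9$ modes per second has $L\simeq3.3\times10^6$. At 30 dB per arm, the first scale is about 3300 qubits. Reaching one tenth of (1) requires more than $6\times10^4$ qubits, however good the memory is.

### 6.3 Background light and fading

Thermal loss is pure loss followed by random displacements. The stations could apply these displacements themselves, and giving their purification to Eve can only reduce the key. All our upper bounds therefore remain valid with background light.

Now let the transmissivities be constant within each round but vary between rounds, independently of the signals. Give their values to all parties as part of the transcript. The derivation of (14) applies round by round and does not use the ordering of the arms. The capacity of a memoryless satellite is therefore at most

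$$\mathbb E\left[\lfloor1/\eta_B\rfloor^{-1}\tau(\eta_A)\right]\simeq2.89\,\mathbb E[\eta_A\eta_B],$$

where the average is over the fading and the overpass.

### 6.4 Link configuration and repeater chains

Twin-field key distribution uses an untrusted, memoryless middle node that receives light. Its rate is linear in the transmissivity of one arm [21]. Equation (7) shows that no protocol can reproduce this scaling when the light travels in the opposite direction.

The upper bounds also apply to a repeater chain containing an untrusted node that only transmits light. Group everything on one side of that node with Alice and everything on the other side with Bob. In particular, each memoryless source satellite limits the end-to-end rate by (7), however capable the other nodes are.

## 7 Conclusion

We have determined, up to universal constants, how the capacity of a double downlink depends on loss, memory and latency. The loss of both paths is unavoidable without memory, and overcoming it fully requires a memory comparable in size to the number of modes emitted in one round trip. We obtained the exact leading-order capacity in two regimes. Heralded swapping is optimal for memory-limited satellites, and high-dimensional photon pairs are optimal for weak memoryless sources.

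Several questions remain open. First, the high-loss coefficient of $\eta_A\eta_B$ for a bright memoryless source is only confined between $(\log3)/3$ and $2\log e$. Second, we have not determined the exact coefficient for $Q/L>1/2$, or whether a single memory qubit attains the scaling in (2). Finally, our converses concern vanishing error and do not tighten with background light, so noise-dependent refinements would be valuable for daylight operation.
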